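\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=410pt, totalheight=620pt]{geometry}
\newcommand{\g}{\mathbf{g}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Proof}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\mbox{}\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Integrating Lie algebras generated by locally finite elements\\ by linear algebra}
\author{Claude}
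\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $M$ be the Tannaka monoid which Mokler attaches to a category of representations of a Lie algebra $\g$ and a category of duals, over a field $\F$ of characteristic zero. His main theorem states that if $\g$ is generated by integrable locally finite elements, then $\g\subseteq Lie(M)$, and the monoids belonging to the generators generate a dense submonoid of $M$. We give a short proof which uses only generalized eigenspaces and Lagrange interpolation.

As printed, the theorem is false for $\F=\Q$. We prove it under a condition on the eigenvalues of the generators which is necessary already for one generator. The condition is automatic over algebraically closed fields, over $\R$, and indeed over every field for which the printed theorem is true.
\end{abstract}

\section*{Introduction}

A locally nilpotent operator can be exponentiated, and it can be recovered from its exponential by taking the logarithm. So a Lie algebra generated by such operators has the same invariant subspaces as the group generated by their exponentials. This principle is familiar from Kac-Moody groups and from the groups of integrable Lie algebras, compare \cite{PK}, \cite{K}.

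A Tannaka reconstruction needs no generators. After treating Kac-Moody algebras in \cite{M1}, C.~Mokler attached in \cite{M2} a monoid $M$ and a Lie algebra $Lie(M)$ to a Lie algebra $\g$, a category $\Cat$ of $\g$-modules, and a category of duals $\Cat^{du}$. The monoid may be too small to have $\g\subseteq Lie(M)$. The main result of that paper, Theorem 2.39, asserts this inclusion whenever $\g$ is generated by integrable locally finite elements, and describes a dense submonoid of $M$.

The only earlier proof known to us is the one in \cite{M2}. It develops the reconstruction for finite-dimensional modules in terms of points and derivations of coordinate rings (Lemma 2.21, Theorems 2.22 and 2.24), and transfers it to $M$ by an embedding theorem (Theorem 2.25). It then uses that $Lie(M)$ is closed under brackets, and embeds the coordinate ring of $M$ into $U(\g)^*$ to obtain density (Theorem 2.14).\vspace*{1ex}

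In Section \ref{main} we replace all of these steps by one lemma, which extends the principle above: on a finite-dimensional invariant subspace, a generator is a \emph{linear combination} of elements of its monoid. The span of an orbit is then a $\g$-submodule, and every assertion of the theorem can be read off. From \cite{M2} we take the definitions and the one-line observation (\ref{sub}) below; our invariance argument is dual to Mokler's repeated differentiation of matrix coefficients. The use of a unipotent exponential together with characters of the eigenvalues is classical. It goes back to C.~Chevalley's description of the algebraic hull of an endomorphism \cite{C}; compare also G.~Hochschild's representative functions \cite{H}.\vspace*{1ex}

The lemma requires that the eigenvalues can be separated by characters defined over $\F$. No such hypothesis appears in \cite{M2}, and in Section \ref{field} we show that it cannot be omitted: over $\Q$ all three assertions of Theorem 2.39 can fail. Thus the printed statement cannot be proved for every field. We show that, over any field for which it is true, our hypothesis is always satisfied, so that our proof gives the printed statement in full. Over an arbitrary field the hypothesis holds for the one-parameter elements used in the sequel \cite{M3}. It also holds whenever the density in the definition of an integrable element is understood scheme-theoretically.

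\tableofcontents

\section{Preliminaries}\label{pre}

Throughout, $\F$ is a field of characteristic zero, $\Fb$ is an algebraic closure, and $\Gamma:=Gal(\Fb/\F)$. For an $\F$-linear space $W$ put $\Wb:=W\otimes_\F\Fb$. The definitions of the first two subsections are those of \cite{M2}.

\subsection*{The Tannaka monoid and the Lie algebras of its submonoids}

Let $\g$ be a Lie algebra over $\F$. Let $\Cat$ be a full category of $\g$-modules which contains the trivial module $\F$ and is closed under isomorphisms, finite direct sums, tensor products and submodules. Assume that no non-zero element of $\g$ acts as zero on all objects. A \emph{category of duals} $\Cat^{du}$ assigns to each object $V$ a point separating subspace $V^{du}\subseteq V^*$. These subspaces are respected by the transposes of the morphisms and of the operators $x_V$, $x\in\g$, and they satisfy $(V\oplus W)^{du}=V^{du}\oplus W^{du}$ and $(V\otimes W)^{du}\supseteq V^{du}\otimes W^{du}$.

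Let $Nat$ be the algebra of all families $m=(m_V)$ of linear endomorphisms of the objects which commute with the morphisms, and whose transposes preserve the spaces $V^{du}$. We regard $\g$ as a subset of $Nat$, and write $mv$ for $m_Vv$. The \emph{Tannaka monoid} is
\[
 M:=\{\,m\in Nat\mid m_\F=id,\ \ m_{V\otimes W}=m_V\otimes m_W\mbox{ for all objects }V,W\,\}.
\]
Inclusions of submodules are morphisms of $\Cat$. Hence $M$ acts componentwise on direct sums, and
\begin{equation}\label{sub}
 \mbox{every $\g$-submodule of an object of $\Cat$ is $M$-invariant.}
\end{equation}
The coordinate ring $\F[M]$ consists of the functions $f_{\phi v}(m):=\phi(mv)$ on $M$, where $V$ is an object, $v\in V$, and $\phi\in V^{du}$. A subset of $M$ is \emph{dense} if no non-zero element of $\F[M]$ vanishes on it.

An element $x\in Nat$ belongs to $Lie(M)$ if $x_\F=0$, if $x_{V\otimes W}=x_V\otimes id+id\otimes x_W$ for all $V,W$, and if $\delta_x(f_{\phi v}):=\phi(xv)$ is a well defined map on $\F[M]$. For a submonoid $N$ of $M$, it belongs to $Lie(N)$ if in addition $\delta_x$ kills the functions vanishing on $N$. For $x\in\g$ this amounts to
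\begin{equation}\label{lie}
 x\in Lie(N)\quad\Longleftrightarrow\quad
 \phi(xv)=0\ \mbox{ whenever }\ v\in V,\ \phi\in V^{du},\ \phi(Nv)=0 .
\end{equation}
The only point to check is that the right side makes $\delta_x$ well defined. If $f_{\phi v}=f_{\psi w}$, apply it to $\phi\oplus\psi$ and $v\oplus(-w)$ to get $\phi(xv)=\psi(xw)$.

The pair $\Cat$, $\Cat^{du}$ is \emph{good for integrating} $\g$ if $\g\subseteq Lie(M)$. It is \emph{very good} if $\g\subseteq Lie(M^\times)$, where $M^\times$ is the unit group.

\subsection*{Integrable locally finite elements}

Call $e\in\g$ \emph{locally finite} if every object of $\Cat$ is a union of finite-dimensional $e$-invariant subspaces. These subspaces and their isomorphic copies form a category $\Cat(\F e)$ of $\F e$-modules of the kind just considered. Equipped with the full duals, it has a Tannaka monoid $M(\F e)$.

The components of an element $m\in M(\F e)$ glue to an endomorphism $m_V$ of each object $V$ of $\Cat$. The family $(m_V)$ respects morphisms and tensor products, since this can be checked on finite-dimensional invariant subspaces. So it lies in $M$ provided that its transposes preserve the spaces $V^{du}$. If this is the case for all elements of a dense submonoid $D_e$ of $M(\F e)$, then $e$ is called \emph{integrable}, and the resulting homomorphism $i_e:D_e\to M$ is called a \emph{parametrization}.

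Let $W$ be an object of $\Cat(\F e)$ with basis $w_1,\ldots,w_r$, and put $\mathbf w:=(w_1,\ldots,w_r)$. Then
\begin{equation}\label{basis}
 End(W)\to W^r,\qquad a\mapsto a\mathbf w:=(aw_1,\ldots,aw_r)
\end{equation}
is a linear bijection. In particular, $m\mapsto\ell(m_W)$ belongs to $\F[M(\F e)]$ for every linear form $\ell$ on $End(W)$.

\subsection*{Generalized eigenspaces}

For an object $W$ of $\Cat(\F e)$ let $\Wb=\bigoplus_\la\Wb_\la$ be the decomposition into generalized eigenspaces of $e$. Homomorphisms of $\F e$-modules respect it, and
\begin{equation}\label{eig}
 \Wb_\la\otimes\overline{W'}_\mu\subseteq(\overline{W\otimes W'})_{\la+\mu},
 \qquad \sigma\Wb_\la=\Wb_{\sigma\la}\quad(\sigma\in\Gamma).
\end{equation}
Therefore the set $\La_e$ of all eigenvalues of $e$ on all the spaces $\Wb$ is a $\Gamma$-invariant submonoid of $(\Fb,+)$. An endomorphism of $\Wb$ which commutes with $\Gamma$ preserves the fixed space $W$, and we regard it as an element of $End(W)$.

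\section{The integration theorem}\label{main}

\subsection{The characters of $\La_e$}

\begin{Definition}
Let $e\in\g$ be locally finite. A character of $\La_e$ is a map $\chi:\La_e\to\Fb$ which commutes with $\Gamma$ and satisfies $\chi(0)=1$ and $\chi(\la+\mu)=\chi(\la)\chi(\mu)$. We say that $e$ has enough characters if for any $\la\neq\mu$ in $\La_e$ there is a character $\chi$ with $\chi(\la)\neq\chi(\mu)$.
\end{Definition}

\begin{Proposition}\label{auto}
A locally finite element $e$ has enough characters if $\F$ is algebraically closed, or if $\F=\R$, or if $\La_e\subseteq\Z$.
\end{Proposition}

\Proof Let $\la\neq\mu$. If $\F=\Fb$, then $\F^\times$ is divisible, so the homomorphism $\Z(\la-\mu)\to\F^\times$ with $\la-\mu\mapsto2$ extends to $(\F,+)$. If $\F=\R$, take $\chi(z)=\exp(tz)$ with $t>0$ small. If $\La_e\subseteq\Z$, take $\chi(z)=2^z$.
\qed

\subsection{The linear span of a dense submonoid of $M(\F e)$}

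\begin{Lemma}\label{span}
Let $e\in\g$ be locally finite with enough characters, and let $D$ be dense in $M(\F e)$. For every object $W$ of $\Cat(\F e)$, the operator $e_W$ is a linear combination of the operators $d_W$, $d\in D$.
\end{Lemma}

\Proof (a) We first write down some elements of $M(\F e)$. For each object $W$ let $s_W$ act on $\Wb_\la$ by the scalar $\la$. For a character $\chi$ let $\chi_W$ act on $\Wb_\la$ by the scalar $\chi(\la)$. These operators commute with all morphisms. By (\ref{eig}) they also commute with $\Gamma$, so they lie in $End(W)$. The operator $n_W:=e_W-s_W$ is nilpotent, and (\ref{eig}) gives
\[
 \chi_{W\otimes W'}=\chi_W\otimes\chi_{W'},\qquad n_{W\otimes W'}=n_W\otimes id+id\otimes n_{W'} .
\]
Also $\chi_\F=id$ and $n_\F=0$. Thus the families $(\chi_W)$ and $(\exp n_W)$ belong to $M(\F e)$.\vspace*{1ex}

(b) Fix $W$, and let $A\subseteq End(W)$ be the span of the $m_W$, $m\in M(\F e)$. It is a subalgebra with unit. By density, a linear form on $End(W)$ which kills all $d_W$, $d\in D$, kills $A$. So the $d_W$ span $A$, and we have to show $e_W\in A$.

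The finite logarithm series gives $n_W=\log(\exp n_W)\in A$. For each pair $\la\neq\mu$ of eigenvalues of $e$ on $\Wb$ choose a character $\chi^{\la\mu}$ which separates them. Then
\[
 s_W=\sum_\la\la\prod_{\mu\neq\la}
 \frac{\chi^{\la\mu}_W-\chi^{\la\mu}(\mu)\,id}{\chi^{\la\mu}(\la)-\chi^{\la\mu}(\mu)},
\]
because the product is the projection onto $\Wb_\la$. Hence $s_W\in(A\otimes_\F\Fb)\cap End(W)=A$, and $e_W=s_W+n_W\in A$.
\qed

\subsection{The Lie algebra and the density of $M_E$}

\begin{Theorem}\label{thm}
Let $\g$ be generated by a set $E$ of integrable locally finite elements which have enough characters. Choose any parametrizations $i_e:D_e\to M$, $e\in E$, and let $M_E$ be the submonoid of $M$ generated by their images. Then:
\begin{itemize}
\item[(a)] The pair $\Cat$, $\Cat^{du}$ is good for integrating $\g$. In fact $\g\subseteq Lie(M_E)$.
\item[(b)] $M_E$ is dense in $M$.
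\item[(c)] If every $D_e$ is a group, the pair is very good for integrating $\g$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Without the words ``which have enough characters'' this is Theorem 2.39 of \cite{M2}. By Proposition \ref{auto} they can be deleted if $\F$ is algebraically closed or $\F=\R$. For other fields see Corollary \ref{fields}.
\end{Remark}

\Proof Let $V$ be an object of $\Cat$, let $v\in V$, and let $S$ be the span of $M_Ev$. For $w\in S$ and $e\in E$, apply Lemma \ref{span} to a finite-dimensional $e$-invariant subspace of $V$ containing $w$. It shows that $ew$ is a linear combination of the vectors $i_e(d)w\in S$, $d\in D_e$. Since $E$ generates $\g$, the space $S$ is a $\g$-submodule. By (\ref{sub}) it is also $M$-invariant. As $v\in S$, we obtain for every $\phi\in V^{du}$
\[
 \phi(M_Ev)=0\quad\Longrightarrow\quad\phi(\g v)=0\ \mbox{ and }\ \phi(Mv)=0 .
\]
The first conclusion is (a), by (\ref{lie}). The second is (b). If the $D_e$ are groups, then $M_E\subseteq M^\times$, so $\g\subseteq Lie(M_E)\subseteq Lie(M^\times)$, which is (c).
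\qed

\section{The role of the ground field}\label{field}

The proof of Theorem \ref{thm} is complete. In this section we show that its hypothesis on characters is forced.

\subsection{A counterexample over $\Q$}

Every homomorphism $(\Q,+)\to\Q^\times$ is trivial, since $1$ is the only non-zero rational number which is a $k$-th power for all $k\geq1$.

\begin{Example}\label{ex}
Let $\F=\Q$, and let $\g=\Q e_1\oplus\Q e_2$ be abelian. Let $L(a,b)$ be the module $\Q$ on which $e_1$, $e_2$ act by $a$, $b$. Let $\Cat$ consist of the modules isomorphic to finite direct sums of modules $L(a,b)$ with $a,b\in\Q$ and $a-b\in\Z$. Take the full duals and $E=\{e_1,e_2\}$. Then $e_1$, $e_2$ are integrable locally finite elements parametrized by groups, but (a), (b) and (c) of Theorem \ref{thm} all fail.
\end{Example}

\Proof The objects of $\Cat(\Q e_j)$ are sums of one-dimensional modules, and all rational eigenvalues occur. The scalars by which an element of $M(\Q e_j)$ acts on these modules define a homomorphism $(\Q,+)\to\Q^\times$. Hence $M(\Q e_j)=\{1\}$. So $e_j$ is integrable with $D_{e_j}=\{1\}$, and $M_E=\{1\}$.

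The family which acts on $L(a,b)$ by $2^{a-b}$ is an element of $M$. Thus $m\mapsto m_{L(1,0)}-1$ is a non-zero element of $\F[M]$ which vanishes on $M_E$, and (b) fails.

For $m\in M$, the map $a\mapsto m_{L(a,a)}$ is again a homomorphism $(\Q,+)\to\Q^\times$. So $M$ acts trivially on $V=L(1,1)\oplus L(0,0)$. For $v=(1,1)$ and $\phi(y,z)=y-z$ we get $\phi(Mv)=0$ and $\phi(e_1v)=1$. By (\ref{lie}) we have $e_1\notin Lie(M)$, so (a) and (c) fail.
\qed

The gap in \cite{M2} lies in the proof of Theorem 2.24, which this example also contradicts. There the algebra $\F[U(\g)]$ of matrix coefficients on $U(\g)$ is identified with an algebra of functions on its $\F$-valued points. But a non-zero element may vanish at all of these points. For $\Q e_j$ as above, the algebra is the group algebra of $(\Q,+)$, which has only one $\Q$-valued point.

\subsection{The necessity of the condition on characters}

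A locally finite element $e$ is always integrable with respect to $\Cat(\F e)$ and the full duals: take $D_e=M(\F e)$. The next theorem therefore shows that no weaker condition on the categories $\Cat(\F e)$ of the single generators would suffice in Theorem \ref{thm}.

\begin{Theorem}\label{converse}
Let $e\in\g$ be locally finite. Then $e\in Lie(M(\F e))$ if and only if $e$ has enough characters.
\end{Theorem}

\Proof The `if' part is Theorem \ref{thm} for $\F e$. For the converse let $W$ be an object of $\Cat(\F e)$, and let $\mathbf w\in W^r$ be as in (\ref{basis}).

Let $m\in M(\F e)$. By (\ref{sub}), applied to $\Cat(\F e)$, we have $m\mathbf w=p(e)\mathbf w$ for a polynomial $p$ over $\F$. Thus $m_W=p(e_W)$, and $m$ multiplies each eigenvector in $\Wb$ of eigenvalue $\la$ by $\chi_m(\la):=p(\la)$. Passing to direct sums shows that this scalar does not depend on $W$. The map $\chi_m$ commutes with $\Gamma$ because $p$ has coefficients in $\F$. Tensor products of eigenvectors and the trivial module show that it is a character.

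If $e\in Lie(M(\F e))$, then by (\ref{lie}) the vector $e\mathbf w$ lies in the span of $M(\F e)\mathbf w$. So $e_W=\sum_kc_k(m_k)_W$ with $c_k\in\F$ and $m_k\in M(\F e)$. It follows that $\la=\sum_kc_k\chi_{m_k}(\la)$ for all eigenvalues $\la$ on $\Wb$, and the characters $\chi_{m_k}$ separate these eigenvalues. Any two elements of $\La_e$ occur on a common $\Wb$.
\qed

\begin{Corollary}\label{fields}
For a field $\F$ of characteristic zero the following are equivalent:
\begin{itemize}
\item[(i)] Theorem 2.39 of \cite{M2} holds over $\F$ as printed.
\item[(ii)] The $\Gamma$-equivariant homomorphisms $(\Fb,+)\to\Fb^\times$ separate the points of $\Fb$.
\item[(iii)] For all $\g$ and $\Cat$ over $\F$, every locally finite element has enough characters.
\end{itemize}
\end{Corollary}

\Proof Assume (i), and apply it to a one-dimensional Lie algebra $\F e$ and all its finite-dimensional modules. Here $\La_e=\Fb$, so Theorem \ref{converse} gives (ii). Restriction to $\La_e$ shows that (ii) implies (iii). By Theorem \ref{thm}, (iii) implies (i).
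\qed

\subsection{Two cases in which the field is arbitrary}

One may repair the definition of an integrable element instead of the theorem. Call $D_e$ \emph{schematically dense} if no non-zero matrix coefficient on $U(\F e)$ vanishes on it. This means that $\phi(D_ew)=0$ implies $\phi(U(\F e)w)=0$ for all objects $W$ of $\Cat(\F e)$, $w\in W$, and $\phi\in W^*$. It is what density would mean under the identification of $\F[M(\F e)]$ with $\F[U(\F e)]$ made in Remark 2.27 of \cite{M2}. By part (a) below, Theorem \ref{thm} contains this reading of Mokler's theorem over every field.

\begin{Proposition}
A locally finite element $e$ has enough characters in each of the following cases:
\begin{itemize}
\item[(a)] $M(\F e)$ has a schematically dense submonoid.
\item[(b)] The additive group $X$ generated by $\La_e$ is finitely generated.
\end{itemize}
\end{Proposition}

\Proof To (a): By (\ref{lie}) we have $e\in Lie(M(\F e))$, and Theorem \ref{converse} applies.

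To (b): We use the standard norm construction of rational points on a torus. Choose a finite Galois extension $\F(\theta)$ containing $X$, with Galois group $G$. Let $\nu\in X\setminus\{0\}$. Since $X$ is free, there is a homomorphism $\ell:X\to\Z$ with $\ell(\nu)\neq0$. For $t\in\F\setminus G\theta$ put
\[
 \chi_t(\xi):=\prod_{\sigma\in G}(t-\sigma\theta)^{\ell(\sigma^{-1}\xi)},\qquad\xi\in X .
\]
This is a homomorphism $X\to\F(\theta)^\times$, and reindexing the product shows that it commutes with $G$. As a rational function of $t$, the expression $\chi_t(\nu)$ has a zero or a pole at $\theta$, so it is not constant. Since $\F$ is infinite, $\chi_t(\nu)\neq1$ for some $t\in\F\setminus G\theta$. Given $\la\neq\mu$ in $\La_e$, take $\nu=\la-\mu$.
\qed

\end{document}
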